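\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\Stab}{\operatorname{Stab}}

\title{Combination of fine hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dahmani's combination theorem for relatively
hyperbolic groups. Fine hyperbolic graphs for the vertex groups are glued along
undistorted subgraphs, and we check directly that the result is fine and
hyperbolic. No boundary is constructed, and no earlier combination theorem is
used.
\end{abstract}

This paper gives a short proof of the theorem of F~Dahmani on amalgams of
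relatively hyperbolic groups \cite[Theorem 0.1]{Dah}, which he used to show that
limit groups are relatively hyperbolic.

A relatively hyperbolic group $G$ acts on its Bowditch boundary $\partial G$. A
relatively hyperbolic subgroup is \emph{quasi-convex} when its limit set in
$\partial G$ is a copy of its own boundary. It is \emph{fully quasi-convex} when,
in addition, each point of $\partial G$ lies in only finitely many translates of
this limit set (see Definition \ref{def;qc}). A graph of groups is
\emph{acylindrical} when, for some $k$, all segments of length $k$ in its
Bass--Serre tree have finite stabilizer.

\begin{theo}[Combination theorem, Dahmani]\label{theo;comb}\leavevmode

{\rm(1)} Suppose that $\G$ splits as a finite acylindrical graph of relatively
hyperbolic groups, each edge group being fully quasi-convex in the adjacent
vertex groups. Then $\G$ is hyperbolic relative to the conjugates of the maximal
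parabolic subgroups of the vertex groups.

{\rm(2)} Suppose that $\G=A*_PG$, where $G$ is relatively hyperbolic, $P$ is
maximal parabolic in $G$, and $A$ is finitely generated. Then $\G$ is hyperbolic
relative to the conjugates of $A$ and of those maximal parabolic subgroups of $G$
that are not conjugate to $P$ in $G$.

{\rm(3)} Suppose that $\G=G_1*_PG_2$, where $G_1$ and $G_2$ are relatively
hyperbolic, and $P$ is maximal parabolic in $G_1$ and parabolic in $G_2$. Then
$\G$ is hyperbolic relative to the conjugates of the maximal parabolic subgroups
of $G_2$ and of those of $G_1$ that are not conjugate to $P$ in $G_1$.

{\rm$(3')$} Let $P$ and $P'$ be non-conjugate maximal parabolic subgroups of a
relatively hyperbolic group $G$, and let $\G=G*_P$ be the HNN extension defined
by an embedding of $P$ in $P'$. Then $\G$ is hyperbolic relative to the
conjugates of those maximal parabolic subgroups of $G$ that are not conjugate to
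$P$ in $G$.
\end{theo}

Two conventions in (1) are those of \cite[Section 2.1 and Lemma 3.6]{Dah}. An
edge group has one relatively hyperbolic structure, used for both of its
embeddings. Also, one of the listed subgroups may lie with finite index in
another, and only the maximal ones are then peripheral in $\G$.

Dahmani's proof builds a compact space from the boundaries of the vertex groups
and of the tree, shows that $\G$ acts on it as a geometrically finite convergence
group, and applies a theorem of Yaman. A~Pal and S~Paul \cite{PP} and R~Tomar
\cite{Tom} extend this method. A second approach goes through the theorem of
M~Bestvina and M~Feighn \cite{BF}. It is taken by M~Mj and L~Reeves \cite{MR}, who
apply that theorem, and by F~Gautero \cite{Gau}, who reproves it; their
hypotheses are flaring conditions. See also \cite{Ali} and \cite{Osin}. The work
closest to ours is that of H~Bigdely and D~Wise \cite{BW}, who glue fine graphs
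over the Bass--Serre tree. They obtain a very short proof when the edge groups are
parabolic, which covers (2), (3) and $(3')$, and they deduce (1) when the edge
groups at each vertex form an almost malnormal collection. Our contribution is a
short proof of (1) in general. The other cases follow from the same argument.

In \cite{BW} the graphs are glued at single vertices. We glue graphs $K_v$ along
undistorted subgraphs, which may be unbounded, to form a graph $K$ (section 2).
Composing nearest point projections along the tree gives retractions
$\pi_v\colon K\to K_v$. The main observation (Proposition \ref{prop;key}) is that,
for \emph{all} $u$ and $v$ and with one constant, the projection to $K_v$ of a
geodesic of $K_u$ is either short or close to the original geodesic. We then join
two points $x,y$ by the union of the geodesics from $\pi_vx$ to $\pi_vy$, with $v$
running along a segment of the tree. The observation shows at once that these
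sets form slim triangles, and a criterion of Masur--Schleimer and Bowditch gives
hyperbolicity (section 3).

Several of the tools are borrowed. Successive projections in trees of spaces were
used by M~Mitra \cite{Mit}, and by J~Behrstock, M~Hagen and A~Sisto \cite{BHS}.
M~Kapovich and P~Sardar \cite{KS} prove the general Bestvina--Feighn theorem with
a much more elaborate family of paths forming slim triangles. The passage from
bounded homological fillings to fineness follows E~Mart\'inez-Pedroza \cite{MP},
and the count in Lemma \ref{lem;far} adapts a classical pigeonhole argument for
quasi-convex subgroups (see \cite{GMRS}). The results that we quote are stated in
section 1, and none of them concerns splittings. We do not recover the
description of $\partial\G$ in \cite{Dah}, nor the resulting bound on its
dimension.

\section{Relative hyperbolicity, and fine graphs}

\subsection{Definitions}

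Graphs are simplicial, their edges have length one, and groups act on them
without inversion. Distances are measured between vertices. A \emph{circuit} is
an embedded closed path. A graph is \emph{fine} if, for every $n$, each edge lies
on finitely many circuits of length $n$.

\begin{defi}(Relatively hyperbolic groups)
A group $G$ is \emph{hyperbolic relative to} a family $\mathcal G$ of finitely
generated subgroups if it has a properly discontinuous isometric action on a
proper hyperbolic geodesic space, such that every boundary point is a conical
limit point or a bounded parabolic point, and $\mathcal G$ is the set of
stabilizers of the parabolic points. We write $\partial G$ for the boundary and
$\Pi(G)$ for the set of parabolic points.
\end{defi}

The members of $\mathcal G$ are infinite. As usual, an infinite finitely generated
group is hyperbolic relative to itself, with one-point boundary. We shall work
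with the following equivalent description.

\begin{theo}[Bowditch \cite{Brel}; see also {\cite[Theorem 1.1]{Hr}}]\label{theo;fine}
A group $G$ is hyperbolic relative to a family $\mathcal G$ of finitely generated
subgroups if and only if it acts on a connected fine hyperbolic graph, with finite
edge stabilizers and finitely many orbits of edges, so that $\mathcal G$ is the
set of infinite vertex stabilizers.
\end{theo}

We call such a graph a \emph{Bowditch graph} of $G$. Two distinct vertices have
finite common stabilizer \cite[Lemma 2.2]{MPW}, so we can identify $\Pi(G)$ with
the set of vertices that have infinite stabilizer. In particular $\Pi(G)$ has
finitely many orbits, and $G$ is finitely generated.

We need two general facts on graphs.

\begin{lemma}[{\cite[Lemma 2.3]{Brel}, \cite[Lemma 2.9]{MPW}}]\label{lem;add}
Let a group act on a graph with finite edge stabilizers. If removing one orbit of
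edges (and no vertex) leaves a connected fine graph, then the graph is fine.
\end{lemma}

\begin{theo}[{\cite[Theorem 3.15]{MS}, \cite[Proposition 3.1]{Bcurve}}]\label{theo;guess}
Let $K$ be a connected graph and let $h\ge0$. Suppose that each pair of vertices
$x,y$ lies in a connected subgraph $L(x,y)$, in such a way that

{\rm(a)} $L(x,y)$ has diameter at most $h$ in $K$ whenever $d(x,y)\le1$;

{\rm(b)} $L(x,y)$ lies in the $h$--neighborhood of $L(x,z)\cup L(z,y)$, for all
$x,y,z$.

\noindent Then $K$ is hyperbolic.
\end{theo}

\subsection{Quasi-convex subgroups and models}

\begin{defi}(Quasi-convex and fully quasi-convex subgroups, \cite{Dah})\label{def;qc}
Let $H\le G$ be relatively hyperbolic groups. Then $H$ is \emph{quasi-convex} in
$G$ if its limit set $\Lambda H\subset\partial G$ is equivariantly homeomorphic to
$\partial H$. It is \emph{fully quasi-convex} if, moreover, each point of
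$\partial G$ belongs to $g\Lambda H$ for only finitely many cosets $gH$.
\end{defi}

If $H$ is quasi-convex, then $\Pi(H)$ is identified with the set of points of
$\Pi(G)$ whose stabilizer in $H$ is infinite \cite[Theorem 9.1]{Hr}. Hruska
\cite[Sections 6 and 7]{Hr} showed that this notion of quasi-convexity agrees with
Osin's, and Mart\'inez-Pedroza and Wise \cite[Theorems 1.4 and 1.7]{MPW}
translated Osin's notion into fine graphs. Together they give:

\begin{theo}\label{theo;qc}
If $H$ is quasi-convex in $G$, then every Bowditch graph of $G$ contains a
non-empty, connected, quasi-isometrically embedded, $H$--invariant subgraph with
finitely many $H$--orbits of edges.
\end{theo}

\begin{defi}(Models)
A \emph{model} of a relatively hyperbolic group $G$ is a connected $G$--graph with
finitely many orbits of vertices and edges, whose vertex set is the disjoint union
of $\Pi(G)$ and a non-empty free $G$--set, and in which every edge has a free
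endpoint.
\end{defi}

To obtain a model, subdivide a Cayley graph and, for one point $p$ in each orbit
of $\Pi(G)$, join every $g\in G$ to $gp$. The next statement says that the choice
of a model does not matter.

\begin{prop}\label{prop;model}
Every model $M$ of $G$ is a Bowditch graph. If $H$ is quasi-convex in $G$, and a
model $M'$ of $H$ is equivariantly embedded in $M$, then $d_{M'}\le\lambda\,d_M$
on $M'$, for some $\lambda$.
\end{prop}

\begin{proof}
Let $J$ be a Bowditch graph of $G$. Attach the free vertices of $M$ to $J$
equivariantly, as leaves, and then add the edges of $M$. The result is fine by
Lemma \ref{lem;add}, hence so is its subgraph $M$.

The rest is the \v Svarc--Milnor argument. Let a group act on connected graphs $X$
and $Y$, with finitely many orbits of edges in $X$, and suppose that each infinite
vertex stabilizer of $X$ fixes a vertex of $Y$. We can assign equivariantly to
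each vertex of $X$ a finite non-empty subset of $Y$. The union of the sets
assigned to the ends of an edge has uniformly bounded diameter. So, for given
$x\in X$ and $y\in Y$, the distance $d_Y(y,gy)$ is bounded by an affine function
of $d_X(x,gx)$.

Applied to $J$ and $M$ in both directions, this shows that they are
quasi-isometric, so $M$ is hyperbolic. Now apply it to the group $H$, with
$X\subset M$ given by Theorem \ref{theo;qc} and $Y=M'$. It bounds $d_{M'}(y,gy)$
by an affine function of $d_M(y,gy)$, for $g\in H$. The orbit $Hy$ is coarsely
dense in $M'$, and distinct vertices are at distance at least $1$, so $\lambda$
exists.
\end{proof}

\section{A fine graph for an acylindrical graph of groups}

Let $\G$ be as in Theorem \ref{theo;comb}. Let $T$ be the Bass--Serre tree, and
write $\G_v$ and $\G_e$ for the stabilizers of a vertex $v$ and an edge $e$.
Case (2) is a special case of (3): take $G_1=G$, and take $G_2=A$, hyperbolic
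relative to itself. In Cases (3) and $(3')$ we regard $P$ as hyperbolic relative
to itself; it is quasi-convex on both sides, since its limit set is a point. Thus
in every case $\G_e$ is quasi-convex in $\G_v$ whenever $v$ is an endpoint of $e$.

\subsection{Definition of $K$}

The following choices are made for representatives of the $\G$--orbits, and
translated by $\G$. Choose a model $K_e$ of each $\G_e$, and a model $M_v$ of each
$\G_v$. To form $K_v$, take $M_v$ and the graphs $K_e$ for all the edges $e$ at
$v$. Identify each $\Pi(\G_e)$ with its image in $\Pi(\G_v)$, and add for each $e$
one $\G_e$--orbit of edges from free vertices of $K_e$ to free vertices of $M_v$.
Then $K_v$ is again a model of $\G_v$.

Let $d_v$ and $d_e$ be the path metrics of $K_v$ and $K_e$. There are finitely
many orbits of vertices and edges in $T$. So by Proposition \ref{prop;model},
there are integers $\delta,\lambda\ge1$ such that every $K_v$ is fine and has
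$\delta$--slim triangles, and
\[
d_v\le d_e\le\lambda\,d_v \quad\text{on } K_e, \text{ for every edge } e \text{ at } v.
\]

We define $K$ as the union of the graphs $K_v$ in which, for every edge $e=[u,v]$
of $T$, the copies of $K_e$ in $K_u$ and $K_v$ are identified. It is a connected
graph, and we write $d$ for its metric. The group $\G$ acts on it with finitely
many orbits of edges.

\subsection{Domains}

A chain of identifications follows a path in $T$, and any backtracking in this
path can be cancelled. Hence each $K_v$ embeds in $K$, and a vertex of
$K_u\cap K_v$ lies in $K_e$ for every edge $e$ of $[u,v]$. The \emph{domain}
\[
D(x)=\{v : x\in K_v\}
\]
of a vertex $x$ of $K$ is therefore a subtree of $T$. (The term is taken from
\cite{Dah}; these are the parabolic trees of \cite{BW}.)

A free vertex has trivial stabilizer in $\G$, and its domain is a vertex or an
edge of $T$. Since every edge of $K$ has a free endpoint, its stabilizer is
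trivial, and
\begin{equation}\label{eq;edge}
\text{an edge of $K$ lies in one graph $K_v$, or in two with adjacent indices.}
\end{equation}
The other vertices of $K$ will be called \emph{parabolic}. The next proposition is
the only place where fullness is used; compare \cite[Proposition 2.2]{Dah}.

\begin{prop}[Domains are bounded]\label{prop;domains}
There is $k\ge2$ such that every domain has diameter at most $k$, and
$\G_u\cap\G_v$ is finite whenever $d_T(u,v)=k$.

The stabilizers of the parabolic vertices are among the subgroups listed in
Theorem \ref{theo;comb}, and each listed subgroup is contained in one of them, with
finite index in Case {\rm(1)} and with equality in the other cases.
\end{prop}

\begin{proof}
Let $p$ be a parabolic vertex.

\emph{Case} (1). Let $k\ge2$ be an acylindricity constant. By fullness, $D(p)$ is
locally finite. For $v\in D(p)$, the infinite group $\Stab(p)\cap\G_v$ acts on
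$D(p)$ and fixes $v$. Any segment of $D(p)$ starting at $v$ is thus fixed by a
subgroup of finite index, and so has length less than $k$. Hence $D(p)$ is a finite
tree of diameter less than $k$. It follows that $\Stab(p)$ fixes a vertex $w$ of
$D(p)$, so it is a maximal parabolic subgroup of $\G_w$. It contains each
$\Stab(p)\cap\G_v$, $v\in D(p)$, with finite index.

\emph{Cases} (3) \emph{and} $(3')$. Each $K_e$ has a single parabolic vertex $p_e$.
Orient the edges of $T$ away from the side of $G_1$ in Case (3), and from $P$
towards $P'$ in Case $(3')$. The edges $e$ leaving a vertex $u$ form one
$\G_u$--orbit, and $\G_e$ is the whole stabilizer of $p_e$ in $\G_u$, so they have
distinct points $p_e$. An edge entering $u$ has none of these points: in Case (3)
no vertex has edges of both kinds, and in Case $(3')$ the groups $P$ and $P'$ are
not conjugate.

So the origin of each edge of $D(p)$ is a leaf of $D(p)$. This means that $D(p)$ is
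a single vertex $w$, or a star whose edges all point to its center $w$. Therefore
$\Stab(p)$ is the stabilizer of $p$ in $\G_w$. The pairs $(w,p)$ that occur are
exactly those for which $p\in\Pi(\G_w)$ is not the point of an edge leaving $w$,
and this gives the listed subgroups.

Finally, if a segment of $T$ has infinite stabilizer, then $p_e=p_{e'}$ for any two
of its consecutive edges, since distinct parabolic points of a vertex group have
finite common stabilizer. The segment then lies in a domain. So we can take $k=3$.
\end{proof}

\subsection{Fineness of $K$}

\begin{prop}\label{prop;fine}
The graph $K$ is fine.
\end{prop}

\begin{proof}
We view closed paths as $1$--cycles modulo $2$, and call them \emph{local} if they
lie in a single $K_v$. We first show the following, by induction on $s$. If $S$ is
a subtree of $T$ with $s$ vertices, then a closed path $c$ of length $n$ in
$\bigcup_{v\in S}K_v$ is a sum of local closed paths of total length at most
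$(3\lambda)^sn$.

We may assume that $c$ is not local. Let $v$ be a leaf of $S$, and $e$ the edge of
$S$ at $v$. The endpoints of a maximal subpath $\alpha$ of $c$ in $K_v$ also lie in
graphs $K_w$ with $w\in S\setminus\{v\}$, so they lie in $K_e$. Replace each such
$\alpha$ by a path in $K_e$ at most $\lambda$ times as long. This changes $c$ by
closed paths in $K_v$ of total length at most $2\lambda n$. The new path has length
at most $\lambda n$, and the induction hypothesis applies to it with the subtree
$S\setminus\{v\}$. This proves the claim.

Now let $c$ be a circuit of length $n$ through a given edge $f$. Consecutive edges
of $c$ lie in graphs $K_u$ and $K_v$ with $u,v$ in a common domain, so the claim
applies with $s\le kn$. Splitting closed paths into circuits, we get
$c=z_1+\dots+z_r$, where the $z_i$ are local circuits of total length at most
$N=(3\lambda)^{kn}n$.

Consider the $z_i$ that can be reached from $f$ by a chain of these circuits, the
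first containing $f$ and each sharing an edge with the next. They share no edge
with the remaining ones, so their sum is a cycle that contains $f$ and is contained
in $c$. As $c$ is a circuit, this sum is $c$. Thus every edge of $c$ is reached
from $f$ by a chain of at most $N$ local circuits of length at most $N$. By
\eqref{eq;edge} and the fineness of the $K_v$, each edge lies on finitely many such
circuits. Hence $c$ lies in a finite subgraph that depends only on $f$ and $n$.
\end{proof}

\section{Hyperbolicity of $K$}

We write $[a,b]_v$ for a geodesic of $K_v$; our statements hold for every choice
of it. We write $N_r$ for the closed $r$--neighborhood in $K$.

\subsection{Projections}

For each oriented edge $e=[u,v]$ of $T$, choose a map that sends each vertex of
$K_u$ to a $d_u$--nearest vertex of $K_e\subset K_v$. Given a vertex $x$ of $K$ and
a vertex $v$ of $T$, pick $u\in D(x)$, and define $\pi_vx\in K_v$ by applying these
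maps successively along $[u,v]$. They fix $x$ for as long as the segment stays in
$D(x)$, so the result does not depend on $u$. We have $\pi_vx=x$ if $x\in K_v$, and
\begin{equation}\label{eq;comp}
\pi_vx=\pi_v\pi_wx \qquad\text{if } x\in K_u \text{ and } w\in[u,v].
\end{equation}

\begin{lemma}[Projection to a nearby vertex]\label{lem;near}
There is an integer $C\ge2$ such that, if $j\ge1$, $d_T(u,v)\le j$ and
$a,b\in K_u$, then

{\rm(i)} $d_v(\pi_va,\pi_vb)\le C^j\,d_u(a,b)$;

{\rm(ii)} either $d_v(\pi_va,\pi_vb)\le C^j$, or
$[\pi_va,\pi_vb]_v\subset N_{C^j}([a,b]_u)$.
\end{lemma}

\begin{proof}
The case $u=v$ holds if $C\ge\delta$. Suppose that $e=[u,v]$ is an edge, and put
$a'=\pi_va$ and $b'=\pi_vb$. A geodesic of $K_e$ from $a'$ to $b'$ is a
$\lambda$--quasi-geodesic in both $K_u$ and $K_v$. By stability of quasi-geodesics
\cite[III.H.1.7]{BH}, there is an integer $\sigma=\sigma(\delta,\lambda)$ such that
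$[a',b']_u$ stays within $d_u$--distance $\sigma$ of $K_e$, and
$[a',b']_v\subset N_{2\sigma}([a',b']_u)$.

A vertex $q$ of $[a',b']_u$ is $2\delta$--close in $K_u$ to a vertex $r$ of
$[a,a']_u$, $[b,b']_u$ or $[a,b]_u$. In the first case $a'$ is a nearest vertex of
$K_e$ to $r$, so $d_u(r,a')\le2\delta+\sigma$ and
$d_u(q,a')\le\mu:=4\delta+\sigma$. The second case is symmetric. So all vertices of
$[a',b']_u$ further than $\mu$ from both ends are $2\delta$--close to $[a,b]_u$ in
$K_u$. Therefore
\[
d_u(a',b')\le d_u(a,b)+2\mu+2+4\delta,
\]
and either $d_u(a',b')\le2\mu+1$ or
$[a',b']_u\subset N_{\mu+1+2\delta}([a,b]_u)$. Since
$d_v(a',b')\le\lambda\,d_u(a',b')$, this gives the case $j=1$, with
$C=\lambda(2\mu+3+4\delta)+2\sigma$.

The general case follows by induction, using \eqref{eq;comp}. For (ii), if the
first alternative holds after $j$ steps, then it holds after $j+1$ steps by (i).
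Otherwise apply the case $j=1$ to the last step, and note that
$C^j+C\le C^{j+1}$.
\end{proof}

Every edge of a path of length at most $n$ starting in $K_v$ lies in some $K_u$
with $d_T(u,v)\le kn$, by Proposition \ref{prop;domains}. Applying (i) to each of
these edges, we get, for $a,b\in K_v$,
\begin{equation}\label{eq;dist}
d(a,b)\le n \quad\Longrightarrow\quad d_v(a,b)\le\varphi(n):=nC^{kn}.
\end{equation}

The constants of Lemma \ref{lem;near} grow with $j$. Acylindricity allows us to
stop at $j=k$.

\begin{lemma}[Projection to a distant vertex]\label{lem;far}
There is an integer $B$ such that $d_v(\pi_va,\pi_vb)\le B$ whenever
$d_T(u,v)\ge k$ and $a,b\in K_u$.
\end{lemma}

\begin{proof}
By \eqref{eq;comp}, we may assume that $d_T(u,v)=k$. Put $r=C^k$ and
$\gamma=[\pi_va,\pi_vb]_v$. By Lemma \ref{lem;near}, we may assume that
$\gamma\subset N_r(K_u)$. Set
\[
m=\varphi(2r),\qquad \ell=2r+2m+1,\qquad n=\ell+\varphi(\ell).
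\]

Let $f$ be an edge of $\gamma$ other than the first $m$ and the last $m$. We claim
that $f$ lies on a circuit of length at most $n$ that contains an edge of $K_u$.
Let $\gamma_-$ and $\gamma_+$ be the subpaths of $\gamma$ of length $m$ just before
and just after $f$, and let $x$ and $y$ be their outer endpoints. Join $x$ and $y$
to $K_u$ by paths $\alpha$ and $\beta$ of length at most $r$. By \eqref{eq;dist},
both $d(x,\gamma_+)$ and $d(y,\gamma_-)$ exceed $2r$. Hence the connected graphs
$X=\gamma_-\cup\alpha$ and $Y=\gamma_+\cup\beta$ are disjoint, and each contains
one end of $f$. By \eqref{eq;dist} again, the endpoints of $\alpha$ and $\beta$ in
$K_u$ are joined by a path $\eta\subset K_u$ of length at most $\varphi(\ell)$. This
path does not contain $f$, by \eqref{eq;edge} and because $k\ge2$. An embedded path
in $X\cup\eta\cup Y$ between the ends of $f$ must use an edge of $\eta$. Together
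with $f$, it forms the required circuit.

Now consider all triples $(u',v',f')$ such that $d_T(u',v')=k$, and $f'$ is an edge
of $K_{v'}$ lying on a circuit of length at most $n$ that contains an edge of
$K_{u'}$. By Proposition \ref{prop;fine} and \eqref{eq;edge}, each edge $f'$ occurs
in finitely many triples. So the triples form finitely many $\G$--orbits, with
representatives $(u_i,v_i,f_i)$. The $i$th orbit contains at most
$|\G_{u_i}\cap\G_{v_i}|$ triples that begin with $(u,v)$, and this number is
finite. By the claim, $\gamma$ has length at most
$2m+\sum_i|\G_{u_i}\cap\G_{v_i}|$, which does not depend on $u,v,a,b$.
\end{proof}

With $R=\max\{C^k,B\}$, the two lemmas give:

\begin{prop}[Short or close]\label{prop;key}
For all vertices $u,v$ of $T$ and all $a,b\in K_u$, either
$d_v(\pi_va,\pi_vb)\le R$, or $[\pi_va,\pi_vb]_v\subset N_R([a,b]_u)$. \qed
\end{prop}

\subsection{Slim triangles}

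\begin{theo}\label{theo;hyp}
The graph $K$ is hyperbolic.
\end{theo}

\begin{proof}
For each vertex $x$ of $K$, choose $\bar x\in D(x)$. Let $Q_v(x,y)$ be the union of
the geodesics of $K_v$ from $\pi_vx$ to $\pi_vy$, and put
\[
Q(x,y)=\bigcup_{v\in[\bar x,\bar y]}Q_v(x,y).
\]
This set contains $x$ and $y$, and it is symmetric in $x$ and $y$. Let $L(x,y)$ be
the union of the paths of length at most $R$ that start in $Q(x,y)$. We check the
hypotheses of Theorem \ref{theo;guess}.

\emph{Connectedness.} Let $u,v$ be consecutive vertices of $[\bar x,\bar y]$, in
this order, and put $a=\pi_ux$ and $b=\pi_uy$. By \eqref{eq;comp}, we have
$\pi_va=\pi_vx$ and $b=\pi_u\pi_vy\in K_v$, so that $\pi_vb=b$. In both
alternatives of Proposition \ref{prop;key}, the point $\pi_vx$ is therefore within
$R$ of $[a,b]_u$. So $L(x,y)$ contains a path from $Q_u(x,y)$ to $Q_v(x,y)$, and it
is connected.

\emph{Condition} (a). If $d(x,y)\le1$, then $d_u(x,y)\le1$ for some
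$u\in D(x)\cap D(y)$. Every $v\in[\bar x,\bar y]$ lies in $D(x)$ or in $D(y)$. So
$d_T(u,v)\le k$, and $Q_v(x,y)$ contains $x$ or $y$. By Lemma \ref{lem;near}(i), its
geodesics have length at most $R$. Thus $L(x,y)\subset N_{2R}(\{x,y\})$.

\emph{Condition} (b). Let $w$ be the center of the tripod spanned by
$\bar x,\bar y,\bar z$, and let $v\in[\bar x,\bar y]$. By symmetry, we may assume
that $v\in[\bar x,w]$. Since triangles in $K_v$ are slim,
\[
[\pi_vx,\pi_vy]_v\subset
N_\delta\bigl([\pi_vx,\pi_vz]_v\cup[\pi_vz,\pi_vy]_v\bigr).
\]
The first geodesic on the right lies in $Q(x,z)$, because $v\in[\bar x,\bar z]$. By
\eqref{eq;comp}, the ends of the second are the images under $\pi_v$ of $\pi_wz$
and $\pi_wy$. By Proposition \ref{prop;key}, it lies within $R$ of the point
$\pi_vz\in Q(x,z)$, or within $R$ of $[\pi_wz,\pi_wy]_w\subset Q(z,y)$. Hence
$L(x,y)\subset N_{\delta+2R}\bigl(L(x,z)\cup L(z,y)\bigr)$.
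\end{proof}

\begin{proof}[Proof of Theorem \ref{theo;comb}]
The graph $K$ is connected, fine (Proposition \ref{prop;fine}) and hyperbolic
(Theorem \ref{theo;hyp}). The group $\G$ acts on it with trivial edge stabilizers
and finitely many orbits of edges. The infinite vertex stabilizers are those of the
parabolic vertices. By Proposition \ref{prop;domains} they are maximal parabolic
subgroups of vertex stabilizers of $T$, so they are finitely generated. By Theorem
\ref{theo;fine}, $\G$ is hyperbolic relative to them.

In Cases (2), (3) and $(3')$, Proposition \ref{prop;domains} says that they are the
listed subgroups. In Case (1) they are listed, every listed subgroup lies in one of
them, and any two of them have finite intersection. So they are exactly the maximal
members of the list.
\end{proof}

\begin{rem}
By Lemmas \ref{lem;near}(i) and \ref{lem;far}, each retraction
$\pi_v\colon K\to K_v$ is $R$--Lipschitz. So $K_v$ is undistorted in $K$, and the
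vertex groups are relatively quasi-convex in $\G$ in the sense of \cite{MPW};
compare \cite[Corollary 4.1]{Dah}.
\end{rem}

\end{document}
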